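\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Px}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\corr}{\mathfrak{C}_d}
\newcommand{\corri}{\mathfrak{C}_d^*}
\newcommand{\posm}{\mathcal{S}_d^+}
\newcommand{\kp}{\kappa}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rk}{Rk}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Strong Solutions of the Mean-Reverting SDE on Correlation Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the SDE on $d\times d$ correlation matrices introduced by Ahdida and Alfonsi. We find the exact condition on its parameters for weak existence, and the exact condition for avoiding singular matrices. Our main result is that the first condition already gives a unique strong solution from every invertible initial value, although this solution may reach the boundary. When the volatilities are positive, the initial value may also have rank $d-1$. This rank is optimal: for every $d\ge5$ we construct an initial value of rank $d-2$ from which there is a weak solution but no strong one. The uniqueness argument also applies to Wishart processes, and to Swart's equation on the ball for every value of the drift.
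\end{abstract}

{\it AMS Class 2020:} 60H10, 60J60, 37H15.

\section*{Introduction}

This paper is about the well-posedness of the Mean-Reverting Correlation (MRC) equation of Ahdida and Alfonsi~\cite{AA},
\begin{equation}\label{SDE}
dX_t=\big(\kp(c-X_t)+(c-X_t)\kp\big)dt+\sum_{n=1}^d a_n\Big(\sqrt{\Sigma_n(X_t)}\,dW_t\,e^n_d+e^n_d\,dW_t^T\sqrt{\Sigma_n(X_t)}\Big),\quad X_0=x.
\end{equation}
Here $d\ge2$, $\Sigma_n(x)=x-xe_d^nx$, and $W$ is a $d\times d$ Brownian matrix. The matrices $x$ and $c$ belong to the set $\corr$ of correlation matrices, while $\kp$ and $a=\diag(a_1,\dots,a_d)$ are nonnegative and diagonal. Solutions are always $\corr$-valued and defined for all $t\geq 0$. We set
$$B_\alpha=\kp c+c\kp-\alpha a^2 .$$
It is proved in~\cite{AA} that~\eqref{SDE} has a unique weak solution if $B_{d-2}\in\posm$ or $d=2$, and a unique strong solution if $B_d\in\posm$ and $x$ is invertible. The second condition keeps the process away from singular matrices, where the square roots are not Lipschitz.

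The same gap exists for Wishart processes. Weak solutions exist from $d-1$ degrees of freedom on (Bru~\cite{Bru}, Cuchiero et al.~\cite{CFMT}). Strong solutions are obtained from $d+1$ on by Bru and by Mayerhofer, Pfaffel and Stelzer~\cite{MPS}, who leave the intermediate range as an open problem. The difficulty is already present for the equation
\begin{equation}\label{Swart}
dZ_t=-kZ_t\,dt+\sqrt{2(1-|Z_t|^2)}\,dB_t
\end{equation}
on the unit ball. Swart~\cite{Swart} proved pathwise uniqueness for $k\ge1$. DeBlassie~\cite{DB} reached $k>2(\sqrt2-1)$ and asked about smaller $k$, and Larsson and Pulido~\cite{LP} obtained a related result with tangential noise. The recent works~\cite{GM,XX} on the simplex and the orthant also need a large enough inward drift, apart from special cases. We know of no result that closes the gap for any of these equations.

Let us describe our results. A vector $u\in\R^d$ is {\it balanced} if $|u_i|\le\sum_{j\ne i}|u_j|$ for every $i$. We consider the condition
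\begin{equation}\tag{$H_\alpha$}
u^TB_\alpha u\ge0\quad\text{for every balanced }u,
\end{equation}
which is weaker than $B_\alpha\in\posm$. We prove the following.
\begin{itemize}
\item Weak solutions exist for all $x$ if and only if $(H_{d-2})$ holds (Theorem~\ref{thm_weak}). They preserve invertibility if and only if $(H_d)$ holds (Theorem~\ref{thm_boundary}).
\item Under $(H_{d-2})$ alone, pathwise uniqueness and strong existence hold for every invertible $x$. They also hold if $\ker x=\R u$ with $au\neq0$ (Theorem~\ref{thm_strong}).
\item They do not hold for all $x$. For every $d\ge5$ there is a counterexample with $\Rk(x)=d-2$, all $a_n>0$ and $B_{d-2}=0$ (Theorem~\ref{thm_counter}).
\end{itemize}
Thus the range of parameters in Theorem~\ref{thm_strong} is optimal, and so is the rank for $d\ge5$. We do not classify the remaining singular initial values. In particular, we do not know whether a counterexample exists for $d=3$ or $4$.

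The paper has three sections. The first one studies the boundary of $\corr$. Its two theorems are explicit versions, for this state space, of criteria of the kind found in~\cite{ABI,FL}. Section~\ref{sec_strong} proves a general uniqueness criterion at a smooth boundary and applies it to~\eqref{SDE}, to non-constant coefficients, to Wishart processes and to~\eqref{Swart}. Section~\ref{sec_counter} gives the counterexample. Two technical lemmas are left to the appendix.

\subsection*{Notations}
\begin{itemize}
\item $\posm$ is the cone of positive semidefinite matrices, with order $\succeq$, and $\corri$ is the set of invertible elements of $\corr$. We write $\Rk$ for the rank and $\adj$ for the adjugate.
\item $e_n$ is the $n$-th basis vector, $e^n_d=e_ne_n^T$ and $W^n=We_n$.
\item $x^I$ is the principal submatrix of $x$ indexed by $I$, and $J=\{j:a_j=0\}$. We call $x\in\corr$ {\it regular} if $\Rk(x)\ge d-1$ and $x^J$ is invertible (the empty matrix counts as invertible). So $x$ is regular when it is invertible, or when $\ker x=\R u$ with $au\ne0$.
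\item For $h,\xi\in\R^2$, we set $h^\perp=(-h_2,h_1)$ and $h\wedge\xi=h^\perp\cdot\xi$.
\end{itemize}

\section{MRC processes at the boundary}

\subsection{The generator and balanced vectors}

We denote by $L$ the generator of~\eqref{SDE} and write $d\langle f(X),g(X)\rangle_t=\Gamma(f,g)(X_t)dt$. With $\nabla$ the gradient on symmetric matrices and $A$ any symmetric matrix, \eqref{SDE} gives
\begin{align}
\Gamma(f,g)&=4\sum_n a_n^2\,(\nabla f\,\Sigma_n\nabla g)_{n,n},\label{Gamma}\\
dX_t\,A\,dX_t&=\sum_na_n^2\big[\Sigma_nAe^n_d+e^n_dA\Sigma_n+A_{n,n}\Sigma_n+\Tr(A\Sigma_n)e^n_d\big]dt.\label{XAX}
\end{align}
We use two calculations of~\cite{AA}, which are valid for any parameters. First, we have on $\corr$
\begin{equation}\label{det}
L\det=\Tr(B_{d-2}\adj x)-\Tr(2\kp+a^2)\det x,\qquad \Gamma(\det,\det)=4\det x\,\big[\Tr(a^2\adj x)-\Tr(a^2)\det x\big].
\end{equation}
Second, $L$ does not increase the degree of polynomials. Hence any solution satisfies $\E[f(X_{s+t})|\mathcal F_s]=e^{tL}f(X_s)$ for polynomial $f$, and uniqueness in law always holds.

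The first assertion of the next lemma is due to Delorme and Poljak~\cite{DP}.

\begin{lemma}\label{lem_bal}
A vector lies in the kernel of some $x\in\corr$ if and only if it is balanced. The kernel vectors of the matrices $x\in\corr$ of rank $d-1$ are dense among balanced vectors.
\end{lemma}
\begin{proof}
Write $x$ as the Gram matrix of unit vectors $v_i$. Then $xu=0$ means $\sum u_iv_i=0$, and a closed polygon with side lengths $|u_i|$ exists exactly when $u$ is balanced. If $xu=0$ and $t>0$, the matrix $Y=(u_ix_{i,j}u_j)_{i,j}+t(dI_d-\mathbf 1\mathbf 1^T)\in\posm$ has kernel $\R\mathbf1$. Set $u^t_i=\pm\sqrt{Y_{i,i}}$, with the sign of $u_i$. Then $(Y_{i,j}/u^t_iu^t_j)_{i,j}\in\corr$ has kernel $\R u^t$, and $u^t\to u$ as $t\to0$.
\end{proof}

\begin{remark}
For $d=2$, $(H_0)$ always holds, which explains the exception $d=2$ in~\cite{AA}. For $c=I_d$, set $b_i=2\kp_i-\alpha a_i^2$. By the Cauchy--Schwarz inequality, $(H_\alpha)$ holds if and only if either all $b_i\ge0$, or one is negative, the others are positive and $\sum_i1/b_i\le0$. For instance, $c=a=I_3$ and $\kp=\diag(\frac32,\frac32,0)$ satisfy $(H_1)$, although $B_1\notin\mathcal S_3^+$.
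\end{remark}

\subsection{Weak existence}

\begin{theorem}\label{thm_weak}
The SDE~\eqref{SDE} has a weak solution for every $x\in\corr$ if and only if $(H_{d-2})$ holds. When all $a_n>0$, the existence of a solution for a single $x\in\corri$ implies $(H_{d-2})$.
\end{theorem}
\begin{proof}
Assume $(H_{d-2})$. As in~\cite{AA}, we split $L=\tilde L+L^\beta$. Here $\tilde L$ is the generator for the parameters $(\frac{d-2}2a^2,I_d,a)$, and $L^\beta$ is the derivative along
$$\beta(x)=B_{d-2}-\tilde\kp x-x\tilde\kp,\qquad \tilde\kp=\kp-\tfrac{d-2}2a^2.$$
The equation associated with $\tilde L$ has solutions from every point by~\cite{AA}, so $\tilde L$ satisfies the positive maximum principle on $\corr$. For $x\in\corr$ and $\ep>0$, the matrix $Y=\beta(x)+\ep(I_d-x)$ has zero diagonal, and it is positive definite on $\ker x$ by Lemma~\ref{lem_bal}. Thus $x+tY\in\corr$ for small $t>0$. Letting $\ep\to0$, we get $L^\beta f(x)\le0$ whenever $f$ attains its maximum over $\corr$ at $x$. Hence $L$ satisfies the positive maximum principle, and weak existence follows from~\cite[Theorems 4.5.4 and 5.3.3]{EK}.

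Conversely, existence from every point gives $e^{tL}\det\ge0$ on $\corr$. If $\ker x=\R u$, then $\adj x$ is a positive multiple of $uu^T$. Differentiating at $t=0$ and using~\eqref{det}, we get $u^TB_{d-2}u\ge0$, and Lemma~\ref{lem_bal} yields $(H_{d-2})$.

If all $a_n>0$, \eqref{Gamma} shows that $L$ is elliptic on the convex open set $\corri$, because $\ker\Sigma_n=\R e_n$ there. By the support theorem, if $X_0\in\corri$ then the law of $X_1$ charges every open subset of $\corri$. Since $e^{tL}\det(X_1)=\E[\det X_{1+t}|\mathcal F_1]\ge0$, we again have $e^{tL}\det\ge0$ on $\corr$.
\end{proof}

\subsection{The attainable ranks}

\begin{proposition}\label{prop_polar}
Under $(H_{d-2})$, a solution starting from a regular matrix is regular at all times, almost surely. Under $(H_d)$, the same holds with ``invertible'' in place of ``regular''.
\end{proposition}
\begin{proof}
The block $X^J$ solves a linear ODE. Its flow is an affine bijection of the symmetric matrices with unit diagonal, and it preserves correlation matrices by Theorem~\ref{thm_weak}. It therefore preserves their interior, so $X_t^J$ stays invertible.

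Let $(\alpha,k_0)$ be $(d-2,2)$ in the first case and $(d,1)$ in the second. Fix $x_0\in\corr$ of rank $d-k$, with $k\ge k_0$ and $x_0^J$ invertible. Choose a set $I$ of $d-k$ indices such that $x_0^I$ is invertible, and let $\iota$ be the $d\times k$ matrix with columns $e_i$, $i\notin I$. For $x\in\corr$ near $x_0$, let $A$ be $(x^I)^{-1}$ completed by zeros, and set
$$P=(I_d-Ax)\iota,\qquad S=P^TxP,\qquad Q=P^Ta^2P,\qquad T=\Tr(Q^{-1}S).$$
The matrix $Q$ is invertible, since the columns of $P(x_0)$ form a basis of $\ker x_0$ and no nonzero kernel vector is supported in $J$. The matrix $S\succeq0$ is the Schur complement of $x^I$. Thus $S=O(T)$, and $T$ vanishes exactly when $\Rk(x)=d-k$. We have
$$xP=\iota S,\qquad x-xAx=\iota S\iota^T,\qquad dS=P^TdX\,P-P^TdX\,A\,dX\,P.$$
In particular, $\Sigma_nP=O(T)$ and $\Tr(A\Sigma_n)=d-k-1+O(T)$. By~\eqref{XAX},
\begin{equation}\label{LS}
LS=P^TB_\alpha P+(\alpha-d+k+1)Q+O(T).
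\end{equation}
The matrix $xAx\succeq0$ annihilates $P$, and its diagonal is that of $D^2$ for a diagonal matrix $D=I_d+O(T)$. Lemma~\ref{lem_bal}, applied to $D^{-1}xAxD^{-1}$, shows that $DPw$ is balanced for every $w\in\R^k$. Hence $P^TB_\alpha P\succeq-CTI_k$.

By~\eqref{Gamma} and $\Sigma_nP=O(T)$, the bracket of $S$ with any smooth function is $O(T)$. Moreover, $\nabla T=PQ^{-1}P^T+O(T)$ and $P^T\Sigma_nP\preceq S$. We obtain
$$LT\ge k(\alpha-d+k+1)-CT\ge2-CT,\qquad\Gamma(T,T)\le4T+CT^2.$$
So $L\log T$ is bounded from below. By McKean's argument~\cite[Proposition 4.3]{MPS}, $T(X)$ cannot go from a positive value to $0$ while $X$ stays in a neighbourhood $U$ of $x_0$.

For each $k\ge k_0$, we cover the points $x_0$ of rank $d-k$ by countably many such neighbourhoods. Let $\tau$ be the first time at which $\Rk(X_t)\le d-k_0$. If $\tau<\infty$, there are a rational $q<\tau$ and one of these sets $U$ such that $X\in U$ on $[q,\tau]$, $T(X_q)>0$ and $T(X_\tau)=0$. This has probability zero.
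\end{proof}

\begin{theorem}\label{thm_boundary}
Assume $(H_{d-2})$. Then $\Px(\forall t\ge0,\,X_t\in\corri)=1$ for every $x\in\corri$ if and only if $(H_d)$ holds.
\end{theorem}
\begin{proof}
Sufficiency is Proposition~\ref{prop_polar}. If $(H_d)$ fails, Lemma~\ref{lem_bal} gives $x_0$ of rank $d-1$ and $q\in(0,1)$ such that $\Tr(B_{d-2q}\adj x_0)<0$. By~\eqref{det},
$$L(\det{}^q)=q(\det x)^{q-1}\big[\Tr(B_{d-2q}\adj x)+O(\det x)\big]\le-1$$
for the invertible $x$ in a small ball around $x_0$. If $X$ stayed invertible, its mean exit time from this ball would be at most $(\det x)^q$, which tends to $0$ as $x\to x_0$. This is impossible with bounded coefficients.
\end{proof}

\section{Strong existence and uniqueness}\label{sec_strong}

\subsection{A criterion at a smooth boundary}

Let $E\subset\R^m$ be compact, and let $r$ be $\mathcal C^2$ near $E$ and nonnegative on $E$. We consider the SDE
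\begin{equation}\label{SDE_gen}
dX_t=b(X_t)dt+\big(\sigma_0(X_t)+\sqrt{r(X_t)}\,\sigma_1(X_t)\big)dW_t,
\end{equation}
with generator $L$. Following Swart~\cite{Swart} and DeBlassie~\cite{DB}, we add a term that measures the normal displacement to the distance between two solutions. They compensate the singular It\^o term with the inward drift, which must then be large. We compensate it with the noise, through the concavity of the logarithm. The parameter $\ep$ below has the same role as in Yamada and Watanabe~\cite{YW}.

\begin{theorem}\label{thm_crit}
Assume that $b$, $\sigma_0$, $\sigma_1$ and $Lr$ are Lipschitz on $E$, that $\nabla r^T\sigma_0=rg_0$ with $g_0$ Lipschitz on $E$, and that $g=\nabla r^T\sigma_1$ does not vanish on $E$. Let $X,X'$ solve~\eqref{SDE_gen} with the same $W$ and $X_0=X_0'$, and assume that both stay in $E$ up to a stopping time $\tau$. Then $X=X'$ on $[0,\tau]$.
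\end{theorem}
\begin{proof}
We set
$$D=X-X',\qquad\rho=r(X)-r(X'),\qquad s=r(X)+r(X'),\qquad y=\sqrt{r(X)}-\sqrt{r(X')},$$
and note that
\begin{equation}\label{elem}
|\rho|\le C|D|,\qquad y^2\le|\rho|,\qquad sy^2\le\rho^2.
\end{equation}
Since $dr(X)=Lr\,dt+(\sqrt r\,g+rg_0)dW$, we have before $\tau$
\begin{align*}
dD&=O(|D|)dt+O(|D|+|y|)dW,\qquad ds=O(1)dt+O(\sqrt s)dW,\\
d\rho&=O(|D|)dt+\big[yg(X)+O(\sqrt s|D|+|\rho|)\big]dW,\\
d(sD)&=O(|D|)dt+O(\sqrt s|D|+|\rho|)dW.
\end{align*}
The last line uses $\sqrt s|y|\le|\rho|$. For $0<\ep\le\eta^2\le1$ and $K\ge1$, we define
$$N=\sqrt{|D|^2+\eta^2},\qquad\Phi=\sqrt{\rho^2+s^2|D|^2+\ep^2},\qquad V=N+K\Phi .$$
Then $N\le V\le CKN$. In this proof, $C$ and $c$ do not depend on $\ep,\eta,K$, and $C_K$ does not depend on $\ep,\eta$.

The drift of $N$ is at most $CN+Cy^2/N$, and its diffusion coefficient is $O(N+|y|)$. Next, $\Phi$ is a function of the vector $(\rho,sD)$. Its Hessian lies between $0$ and $\Phi^{-1}$ times the identity, and its $(\rho,\rho)$ entry is $(s^2|D|^2+\ep^2)/\Phi^3$. The second-order term in $d\Phi$ is therefore at most
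$$C\,\frac{y^2(s^2|D|^2+\ep^2)}{\Phi^3}+C\,\frac{s|D|^2+\rho^2}{\Phi}\le C|D|+C\theta_\ep,\qquad\theta_\ep:=\frac{\ep^2|\rho|}{(\rho^2+\ep^2)^{3/2}}.$$
Here we used~\eqref{elem} together with $|\rho|\le\Phi$ and $s|D|\le\Phi$. Thus the drift of $V$ is at most $C_K(N+\theta_\ep)+Cy^2/N$, and its diffusion coefficient is
$$v=K\frac\rho\Phi\,y\,g(X)+O(|y|+KN).$$
We claim that for all large $K$,
\begin{equation}\label{noise}
|v|^2\ge cK^2y^2-C_KN^2 .
\end{equation}
If $|\rho|\ge\Phi/2$, this follows from $\inf_E|g|>0$. Otherwise $|\rho|\le\max(s|D|,\ep)$, so~\eqref{elem} gives $y^2\le\max(s|D|^2,\ep)\le CN^2$. The right-hand side of~\eqref{noise} is then nonpositive for a suitable $C_K$.

By~\eqref{noise} and $V\le CKN$, the drift of $\log V$ is at most
$$C_K\Big(1+\frac{\theta_\ep}\eta\Big)+\frac{y^2}{NV}\Big(C-\frac{cK}{2C}\Big).$$
We fix $K$ so large that the last bracket is negative. The martingale part of $\log V$ has a bounded coefficient, so
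$$\E[\log N_{t\wedge\tau}]\le\log(\eta+K\ep)+C_Kt+\frac{C_K}\eta\,\E\int_0^{t\wedge\tau}\theta_\ep\,du .$$
We have $0\le\theta_\ep\le1$, and $\theta_\ep\to0$ pointwise as $\ep\to0$. Therefore $\E[\log(1+|D_{t\wedge\tau}|^2/\eta^2)]\le2C_Kt$. Letting $\eta\to0$ gives $D_{t\wedge\tau}=0$ almost surely.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm_strong}
Assume $(H_{d-2})$, and let $x\in\corr$ be regular. Then pathwise uniqueness holds for~\eqref{SDE}, and there is a unique strong solution.
\end{theorem}
\begin{proof}
We work in the affine space of symmetric matrices with unit diagonal. We first show that every regular $x_0$ has a neighbourhood in which two solutions with a common starting point cannot separate.

The $n$-th row and column of $\Sigma_n(x)$ vanish. The remaining block is the Schur complement of $x_{n,n}=1$. It has determinant $r(x):=\det x$, and its kernel has the same dimension as that of $x$. So the coefficients are Lipschitz near $x_0$ if $x_0$ is invertible.

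Let now $\ker x_0=\R u$ with $au\ne0$. Near $x_0$, the smallest eigenvalue of the block is simple, and it equals $r$ times a smooth positive function. Splitting off this eigenvalue, we get $\sqrt{\Sigma_n}=M_n+\sqrt r\,M_n'$ with $M_n,M'_n$ smooth. Hence~\eqref{SDE} has the form~\eqref{SDE_gen} with smooth $b,\sigma_0,\sigma_1$, and $Lr$ is a polynomial by~\eqref{det}.

The balanced vector $u$ has at least two nonzero entries. So $\adj x_0$ is not diagonal, and $r$ has a nonzero gradient at $x_0$. Near $x_0$, the set $\corr$ is $\{r\ge0\}$. By~\eqref{det}, $\nabla r^T\sigma_0$ vanishes on $\{r=0\}$, so it equals $rg_0$ with $g_0$ smooth. Then $\Gamma(r,r)=r|g+\sqrt rg_0|^2$, and~\eqref{det} gives
$$|g(x_0)|^2=4\Tr(a^2\adj x_0)>0.$$
Theorem~\ref{thm_crit} thus applies near $x_0$.

We cover the regular matrices by countably many of these neighbourhoods. Let $X,X'$ be two solutions with the same $W$, and set $\tau=\inf\{t:X_t\ne X'_t\}$. On $\{\tau<\infty\}$, the matrix $X_\tau=X'_\tau$ is regular by Proposition~\ref{prop_polar}, so it lies in one of the neighbourhoods. Conditioning on this event and shifting time by $\tau$, we find that $X=X'$ for a positive time after $\tau$. Hence $\tau=\infty$ almost surely. Strong existence follows from Theorem~\ref{thm_weak} and the Yamada--Watanabe theorem~\cite{YW}.
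\end{proof}

\subsection{Extension to non-constant coefficients and to other equations}

For state-dependent coefficients, even uniqueness in law is left open in~\cite{AA} outside the range $B_d\in\posm$. We obtain it for smooth enough coefficients.

\begin{corollary}
Let $\kp,c,a$ be continuous functions of $(t,x)$ that satisfy $(H_{d-2})$ at every point. Assume that $\kp$ and $c$ are Lipschitz in $x$, locally uniformly in $t$, and that the $a_n$ are positive and $\mathcal C^{1,2}$. If $\Rk(x)\ge d-1$, then pathwise uniqueness, and hence uniqueness in law, holds for~\eqref{SDE}.
\end{corollary}
\begin{proof}
Here $J=\emptyset$. In Proposition~\ref{prop_polar}, $Q^{-1}$ is now a $\mathcal C^{1,2}$ function of $(t,x)$, and its derivatives still contribute $O(T)$ to the drift of $T$. The proof of Theorem~\ref{thm_crit} only uses bounds in $x$, uniformly in time. The identity $\nabla r^T\sigma_0=rg_0$ holds for each column $W^n$ separately, so it survives multiplication by $a_n(t,x)$.
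\end{proof}

\begin{corollary}
Let $a,b$ be $d\times d$ matrices with $a$ invertible, and let $\beta\succeq(d-1)a^Ta$. For $Y_0\in\posm$ of rank at least $d-1$, pathwise uniqueness and strong existence hold in $\posm$ for the Wishart equation
$$dY_t=(\beta+bY_t+Y_tb^T)dt+\sqrt{Y_t}\,dW_t\,a+a^TdW_t^T\sqrt{Y_t}.$$
\end{corollary}
\begin{proof}
Weak existence is in~\cite{CFMT}. We repeat the proof of Proposition~\ref{prop_polar} with $Y$ in place of $\Sigma_n$, $a^Te_n$ in place of $a_ne_n$, and $Q=P^Ta^TaP$. Since $\Tr(AY)=d-k$, \eqref{LS} becomes
$$LS=P^T\beta P-(d-k)Q+O(T)\succeq(k-1)Q-CTI_k.$$
So the rank stays at least $d-1$. We conclude as in Theorem~\ref{thm_strong}, using that $L\det$ is a polynomial and that $\Gamma(\det,\det)=4\det Y\,\Tr(a^Ta\adj Y)$.
\end{proof}

The next statement answers the first two open questions of~\cite{DB}.

\begin{corollary}
Let $D\subset\R^m$ be a bounded open set. Let $r$ be Lipschitz on $\bar D$, positive on $D$ and zero on $\partial D$, with Lipschitz second derivatives and a nonzero gradient in a neighbourhood of $\partial D$. If $b$ and $\sigma$ are Lipschitz and $\sigma$ is invertible, then pathwise uniqueness holds in $\bar D$ for $dZ_t=b(Z_t)dt+\sqrt{r(Z_t)}\,\sigma(Z_t)dB_t$. In particular, it holds for~\eqref{Swart} for every $k\ge0$.
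\end{corollary}
\begin{proof}
Theorem~\ref{thm_crit} applies near $\partial D$ with $\sigma_0=0$, and the coefficients are locally Lipschitz in $D$.
\end{proof}

\section{An initial value without a strong solution}\label{sec_counter}

\begin{theorem}\label{thm_counter}
For every $d\ge5$, there are $a_1,\dots,a_d>0$ and $x\in\corr$ of rank $d-2$ with the following property. For $\kp=\frac{d-2}2a^2$ and $c=I_d$, pathwise uniqueness fails for~\eqref{SDE}, and there is no strong solution.
\end{theorem}

Near $x$, the process is approximately scale invariant. We show that the linearized equation has a positive Lyapunov exponent, so that a perturbation made at an arbitrarily small time becomes macroscopic. A positive exponent is also used by Luo and Zhao~\cite{LZ} to exclude strong solutions, for additive noise and a critical drift. The passage from an exponent to a Lyapunov function near the diagonal is a classical idea, see Baxendale and Stroock~\cite{BS}.

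\subsection{The connection with Brownian motions on spheres}

Let $V=(v_1,\dots,v_d)$ be a $(d-1)\times d$ matrix with unit columns, and set $A_n=(I_{d-1}-v_nv_n^T)V$. Then $A_n^TA_n=\Sigma_n(V^TV)$. We take a measurable polar decomposition
$$A_n=O_n\sqrt{A_n^TA_n},\qquad O_nO_n^T=I_{d-1}-v_nv_n^T.$$
Where $\Rk(V)=d-1$, the factor $O_n$ is unique and smooth, and $O_n(RV)=RO_n(V)$ for orthogonal $R$. We consider
\begin{equation}\label{SDE_V}
dv_n=a_nO_n(V)dW^n-\tfrac{d-2}2a_n^2v_n\,dt,\qquad1\le n\le d.
\end{equation}
The columns of a solution are independent spherical Brownian motions with speeds $a_n^2$. Conversely, such Brownian motions solve~\eqref{SDE_V} on an enlarged probability space. Since $V^TO_n=\sqrt{A_n^TA_n}$, the process $X=V^TV$ solves~\eqref{SDE} with the same $W$, for $\kp=\frac{d-2}2a^2$ and $c=I_d$. By Proposition~\ref{prop_polar}, \eqref{SDE_V} has a global strong solution from any matrix of rank $d-1$. Any solution has a density at positive times, and therefore has rank $d-1$ for all $t>0$.

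We fix $V^0$ whose columns lie in $e^\perp$, where $e$ is the last basis vector of $\R^{d-1}$, and such that $v_3^0,\dots,v^0_d$ form a basis of $e^\perp$. Our initial value is $x=(V^0)^TV^0$. There is a unique $d\times2$ matrix $\Lambda$, with rows $\ell_n^T$, such that $V^0\Lambda=0$, $\ell_1=e_1$ and $\ell_2=e_2$. We set
$$G=\Lambda^T\Lambda,\qquad G_n=G-\ell_n\ell_n^T.$$
Each $G_n$ is positive definite, because $e_n\notin\ker V^0$.

For $V^TV$ near $x$, let $e(V)$ be the unit normal to $v_3,\dots,v_d$, oriented so that $\det(v_3,\dots,v_d,e(V))$ has the same sign as at $V^0$. We define
$$h=(v_1\cdot e(V),\,v_2\cdot e(V))\in\R^2.$$
Express $v_3,\dots,v_d$ and the normalized projections of $v_1,v_2$ on $e(V)^\perp$ in the Gram--Schmidt basis of $v_3,\dots,v_d$. Let $y$ be local coordinates for this configuration, vanishing at $V^0$. Up to a rotation, $V$ is a smooth function $V(h,y)$. We choose it so that the columns of $V(h,0)$ are $\sqrt{1-h_m^2}\,v_m^0+h_me$ for $m=1,2$, and $v_j^0$ for $j\ge3$.

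A reflection maps solutions of~\eqref{SDE_V} to solutions, and it changes $(h,y)$ into $(-h,y)$. The Schur complement of the block $\{3,\dots,d\}$ in $V^TV$ is $hh^T$.

\begin{lemma}\label{lem_local}
Near $(0,0)$, the process $y$ has bounded coefficients, and
$$dh=\sigma(h,y,h/|h|)\,dW+b(h,y)\,dt$$
with $\sigma$ and $b$ smooth. Moreover, $\sigma(0,0,h/|h|)dW=\sum_na_n\ell_n\,\varphi_n(h)^TdW^n$, where $\varphi_n(h)=Z_nh/|Z_nh|$ and $Z_n$ is a $d\times2$ matrix with $Z_n^TZ_n=G_n^{-1}$.
\end{lemma}
\begin{proof}
By rotation invariance, we may compute the coefficients at $V=V(h,y)$. The drifts are smooth, because the generator of~\eqref{SDE_V} is. On $v_n^\perp$, the smallest eigenvalue of $A_nA_n^T$ is simple and vanishes when $h=0$. Let $f$ be the corresponding smooth unit eigenvector, with $f=e$ at $V^0$, and set $w=A_n^Tf$. Then
$$O_n=\tilde O_n+fw^T/|w|,$$
where $\tilde O_n$ is smooth and $f^T\tilde O_n=0$. Since $w=0$ when $h=0$, we can write $w=Z_n(h,y)h$ with $Z_n(\cdot,\cdot)$ smooth.

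Let us compute $Z_n=Z_n(0,0)$. We have $A_nw=|w|^2f$ and $e_n^Tw=0$. Also, $\ker A_n(V^0)$ is spanned by $e_n$ and the columns of $\Lambda$. Thus $Z_n=(I_d-e^n_d)\Lambda Y$ for some $2\times2$ matrix $Y$. For $y=0$ we have $\Lambda^Tw=(V\Lambda)^Tf=h+O(|h|^2)$, which gives $G_nY=I_2$. Hence $Z_n^TZ_n=G_n^{-1}$. In particular $Z_n$ is injective, so $O_n$ is a smooth function of $(h,y,h/|h|)$.

Last, differentiating $v_j\cdot e(V)=0$ for $j\ge3$ shows that the differential of $h$ at $V^0$ is $\sum_n\ell_n\,(e\cdot dv_n)$. This gives the value of $\sigma(0,0,\cdot)$.
\end{proof}

\subsection{Instability of the linearized equation}

We consider the equation $dh=\sum_na_n\ell_n\varphi_n(h)^TdW^n$ together with its linearization $d\xi=\sum_na_n\ell_n(D\varphi_n(h)\xi)^TdW^n$. The vector $D\varphi_n(h)\xi$ is orthogonal to $\varphi_n(h)$, and its length is $|Z_nh\wedge Z_n\xi|/|Z_nh|^2$. So the generator of $(h,\xi)$ is
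$$\mathcal A=\frac12\sum_na_n^2\left[(\ell_n\cdot\nabla_h)^2+\frac{\det G_n\,(h\wedge\xi)^2}{\big((h^\perp)^TG_nh^\perp\big)^2}\,(\ell_n\cdot\nabla_\xi)^2\right].$$

\begin{proposition}\label{prop_unstable}
There are $V^0$, $a_1,\dots,a_d>0$, $\lambda>0$ and a function $\Psi$ on $(\R^2\setminus\{0\})^2$ such that $\Psi-\log(|\xi|/|h|)$ is a smooth function of $(h/|h|,\xi/|\xi|)$ and
$$\mathcal A\Psi\ge\lambda/|h|^2.$$
\end{proposition}
\begin{proof}
The function $|h|^2\mathcal A\Psi$ depends continuously on $a$ and on the two directions. It is therefore enough to treat $a=\diag(1,2,0,\dots,0)$. We set $D=\diag(1,2)$, $h=Dz$ and $\xi=D\zeta$. With $\theta=\pi/6$, we use the angles defined by
$$z=|z|\big(\cos(\omega-\theta),\sin(\omega-\theta)\big),\qquad\zeta=|\zeta|\big(\cos(\psi-\theta),\sin(\psi-\theta)\big).$$
For $\ep\in(0,1)$, let $\gamma=\ep^2\cos^2\omega+\sin^2\omega$. Let $H$ be the symmetric matrix such that $(z^\perp)^THz^\perp=\gamma|z|^2$, so that $\det H=\ep^2$.

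{\it Step 1: for small $\delta>0$, some $V^0$ has $G=\delta^{-1}DHD$.} Let $m_3,m_4,m_5\in\R^2$ satisfy $\sum m_j=0$ and $\sum m_jm_j^T=I_2$. With this $G$, set
$$\ell_j=(G-I_2)^{1/2}m_j,\qquad\pi_j=-(G-I_2)^{-1/2}m_j,\qquad j=3,4,5,$$
and $\ell_j=0$ for $j\ge6$. As $\delta\to0$, the points $\pi_j/\sqrt\delta$ converge to a nondegenerate triangle. So the circle through the $\pi_j$ has radius $\varrho<1$ for small $\delta$. Let $o$ be its centre. We take $v_1^0=e_1$, $v_2^0=e_2$,
$$v_j^0=(\pi_j-o,\sqrt{1-\varrho^2},0,\dots,0)\quad\text{for }j=3,4,5,$$
and $v^0_j=e_{j-2}$ for $j\ge6$. These are unit vectors, $v_3^0,\dots,v_d^0$ form a basis of $e^\perp$, and $\sum_nv_n^0\ell_n^T=0$, as required.

{\it Step 2: expansion in $\delta$.} In the new variables,
$$\mathcal A=\frac12\Delta_z+\frac{|\zeta|^2\sin^2(\psi-\omega)}{2|z|^2}\big(k_1\partial_{\zeta_1}^2+k_2\partial_{\zeta_2}^2\big),$$
where
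$$k_1=\frac{\det(H-\delta e_1e_1^T)}{(\gamma-\delta\sin^2(\omega-\theta))^2},\qquad k_2=\frac{\det(H-\frac\delta4e_2e_2^T)}{(\gamma-\frac\delta4\cos^2(\omega-\theta))^2}.$$
We change the angle $\omega$ into $\phi$, given by $(\cos\phi,\sin\phi)=\gamma^{-1/2}(\ep\cos\omega,\sin\omega)$, and we set
\begin{equation}\label{def_G}
m=\cos^2\phi+\ep^2\sin^2\phi,\qquad s=\cos\phi\sin\psi-\ep\sin\phi\cos\psi,\qquad\mathcal G_\ep=\partial_\phi\,m\,\partial_\phi+s^2\partial_\psi^2 .
\end{equation}
Then $d\phi/d\omega=\ep/\gamma$, $m=\ep^2/\gamma$ and $s^2=\ep^2\sin^2(\psi-\omega)/\gamma$. For fixed $\ep$, we have $k_n=\ep^2/\gamma^2+O(\delta)$. Thus, for any smooth $g(\phi,\psi)$ on $\T^2$, where $\T=\R/\pi\mathbb Z$,
$$2\gamma|z|^2\mathcal Ag=\mathcal G_\ep g+O(\delta).$$
Besides, $\mathcal A\log|z|=0$ and
$$2|z|^2\mathcal A\log|\zeta|=(k_2-k_1)\sin^2(\psi-\omega)\,\Theta(\psi),\qquad\Theta(\psi):=\cos2(\psi-\theta).$$
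To expand $k_2-k_1$, we use
$$\frac{\frac14\cos^2(\omega-\theta)-\sin^2(\omega-\theta)}{\gamma}=\frac{-\cos^2\phi+5\sqrt3\,\ep\sin2\phi-11\ep^2\sin^2\phi}{16\ep^2}.$$
The determinants contribute a constant, which we call $c_\ep$. We get
$$2\gamma|z|^2\mathcal A\log|\zeta|=\frac{\delta}{8\ep^2}F_\ep+O(\delta^2),\qquad F_\ep=s^2\Theta(\psi)\big[-\cos^2\phi+5\sqrt3\,\ep\sin2\phi-11\ep^2\sin^2\phi+c_\ep\big].$$

{\it Step 3: choice of $\ep$ and $\delta$.} We call a probability $\mu$ on $\T^2$ {\it stationary} if $\int\mathcal G_\ep g\,d\mu=0$ for all smooth $g$. The function $\Theta$ has mean zero and $\Theta(0)=1/2$. By Lemma~\ref{lem_stat}, any family of stationary measures satisfies
$$\int F_\ep\,d\mu_\ep=\ep^2/6+o(\ep^2).$$
We can thus fix $\ep$ such that $\int F_\ep\,d\mu>0$ for every stationary $\mu$.

There is then a smooth $g$ with $F_\ep+\mathcal G_\ep g>0$ on $\T^2$. Otherwise, the Hahn--Banach theorem would separate the affine space $F_\ep+\mathcal G_\ep\mathcal C^\infty$ from the open cone of positive continuous functions. This would give a stationary $\mu$ with $\int F_\ep\,d\mu\le0$. For small $\delta$, the function
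$$\Psi=\log\frac{|\zeta|}{|z|}+\frac\delta{8\ep^2}\,g$$
has the required properties.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_counter}}

We take $V^0$, $a$ and $\Psi$ from Proposition~\ref{prop_unstable}. Let $(V,W)$ be a weak solution of~\eqref{SDE_V} starting from $V^0$, with coordinates $(h,y)$. For $r>0$, let $(V'_t)_{t\ge r}$ be the solution driven by $W$ that starts from $V'_r=V(h_r/2,y_r)$. If the coordinates of $V_r$ are not defined, we take $V'_r=V_r$. We denote by $(h',y')$ the coordinates of $V'$ and set $X'=(V')^TV'$. We will show that $X$ and $X'$ separate, uniformly in $r$.

Fix a sign, and set
$$\xi=\pm h'-h,\qquad R=|\xi|/|h|,\qquad w=t+|h|^2.$$
Both $(h,y)$ and $(\pm h',y')$ satisfy the equation of Lemma~\ref{lem_local}. For small $\eta>0$, we consider the region
\begin{equation}\label{region}
0<R\le\eta,\qquad|h|+|y|\le\eta,\qquad|y'-y|\le\eta R .
\end{equation}
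In this region, the diffusion coefficients of $h$ and $\xi$ differ from those of $\mathcal A$ by $O(\eta)$ and $O(\eta R)$ respectively. Their drifts are $O(1)$ and $O(\eta R)$. Also, $\partial_h^i\partial_\xi^j\Psi=O(|h|^{-i}|\xi|^{-j})$ for $i+j\ge1$. Hence
$$d\Psi(h,\xi)=\big[\mathcal A\Psi+O(\eta|h|^{-2})\big]dt+O(|h|^{-1})dW .$$
The processes $\log w$ and $\log R$ have drift $O(|h|^{-2})$ and diffusion coefficient $O(|h|^{-1})$ there. We can therefore fix $\eta\le1/4$, then $p\in(0,1/8]$, and then $q>0$, all so small that
$$Y=\exp\big(-q(\Psi-p\log w)\big)$$
has nonpositive drift in~\eqref{region}. Note that $Y$ is comparable to $(w^p/R)^q$.

Let $\chi\ge0$ be smooth, equal to $1$ on $[0,\eta/2]$ and to $0$ on $[\eta,\infty)$, and set $U=\chi(R)Y$. Whenever $R>0$ and the last two conditions in~\eqref{region} hold, the drift of $U$ is at most $Cw^{pq}|h|^{-2}$. Moreover $U_r=0$, since $R_r\in\{1/2,3/2\}$. We define
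$$I_t=\int_0^tw_u^{pq}|h_u|^{-2}du.$$
By Lemma~\ref{lem_clock}, $I_t$ is finite for small $t$, almost surely.

Fix $\eta'\le\eta$ with $(2\eta'^2)^p\le\eta/2$, and let $t_0\le\eta'^2$ and $i_0>0$. Let $\tau$ be the minimum of $t_0$ and of the first time $t\ge r$ at which one of the following occurs:
\begin{itemize}
\item[(a)] $R_t\le w_t^p$;
\item[(b)] $V$ or $V'$ has left the set $\{|h|+|y|<\eta'\}$, or $|y'_t-y_t|\ge t^{1/4}$, or $I_t\ge i_0$.
\end{itemize}
Before $\tau$, we have $w^p\le\eta/2$ and $|y'-y|\le t_0^{1/8}w^{1/8}\le\eta w^p\le\eta R$, and $U$ is bounded. Hence $\E[U_\tau\mathbf 1_{\tau>r}]\le Ci_0$. If (a) occurs first, then $U_\tau\ge c>0$. This event thus has probability at most $Ci_0/c$, and we choose $i_0$ to make it less than $1/16$.

The probability that (b) occurs by time $t_0$ tends to $0$ with $t_0$, uniformly in $r<t_0$. Indeed, the coefficients of $(h,y)$ and $(h',y')$ are bounded and $y'_r=y_r$. So Doob's inequality bounds the probability that $|y'_t-y_t|\ge t^{1/4}$ for some $t\in[2^{-j-1},2^{-j}]$ by $C2^{-j/2}$. We fix $t_0$ such that (b) has probability less than $1/16$.

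With probability at least $3/4$, we now have $|h'_{t_0}\pm h_{t_0}|\ge t_0^p|h_{t_0}|$ for both signs. The matrix $hh^T$ is a smooth function of $X$, and
$$|h'h'^T-hh^T|\ge|h'-h|\,|h'+h|/\sqrt2.$$
Since $h_{t_0}\ne0$ almost surely, there is $c_0>0$ such that
$$\Px\big(|X_{t_0}-X'_{t_0}|\ge c_0\big)\ge1/2\qquad\text{for all }r<t_0.$$

As $r\to0$, the triples $(X_t,X'_{t\vee r},W_t)_{t\ge0}$ are tight, and $X'_r\to x$ in probability. The coefficients of~\eqref{SDE} are bounded and continuous. So any limit point consists of two solutions starting from $x$ and driven by the same Brownian matrix. They differ at time $t_0$ with probability at least $1/2$, and pathwise uniqueness fails.

Finally, we extend the coefficients by zero outside the closed set $\corr$. No solution can then leave $\corr$, so uniqueness in law holds for the extended equation. By Cherny's theorem~\cite{Cherny}, uniqueness in law and strong existence together imply pathwise uniqueness. There is therefore no strong solution.\qed

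\appendix
\section{Some auxiliary results}

\subsection{Stationary measures of the angular process}

\begin{lemma}\label{lem_stat}
Let $\mu_\ep$ be stationary for the operator $\mathcal G_\ep$ of~\eqref{def_G}, and let $\E_\ep$ denote integration against $\mu_\ep$. Let $\Theta$ be a trigonometric polynomial on $\T$ with mean zero. As $\ep\to0$,
\begin{itemize}
\item[(i)] $\E_\ep[s^2]\le2\pi\ep$ and $\E_\ep[s^2\Theta(\psi)]=0$;
\item[(ii)] $\E_\ep[s^2\sin2\phi\,\Theta(\psi)]=o(\ep)$;
\item[(iii)] $\E_\ep[s^2\cos^2\phi\,\Theta(\psi)]=-\frac13\Theta(0)\ep^2+o(\ep^2)$.
\end{itemize}
\end{lemma}
\begin{proof}
Stationarity extends to $\mathcal C^2$ test functions. We represent $\phi$ in $[-\pi/2,\pi/2]$.

{\it Proof of (i).} Test functions of $\phi$ alone show that $\phi$ is uniform under $\mu_\ep$. Test functions of $\psi$ alone show that the $\psi$-marginal of $s^2\mu_\ep$ is uniform. Since $s^2\le4\ep^2$ for $|\psi|\le\ep$, we get $\frac{2\ep}\pi\E_\ep[s^2]\le4\ep^2$. This proves (i). By the Cauchy--Schwarz inequality, it also gives
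\begin{equation}\label{approx}
\E_\ep|\cos^2\phi\sin^2\psi-s^2|=O(\ep^{3/2}).
\end{equation}
In particular, $\psi\to0$ in $\mu_\ep$-probability.

{\it Proof of (ii).} For $f$ smooth on $[-\pi/2,\pi/2]$, we define $f_\ep\in\mathcal C^2(\T)$ by
$$f_\ep(0)=f(0),\qquad f_\ep'=(\cos^2\phi\,f'+b_\ep)/m,$$
where the constant $b_\ep$ makes $f_\ep$ periodic. Since $\int_\T m^{-1}=\pi/\ep$, we have $b_\ep=O(\ep)$, and $b_\ep=0$ if $f$ is even. So the $f_\ep$ are uniformly bounded and converge to $f$ locally uniformly on $(-\pi/2,\pi/2)$. The convergence is uniform if $f$ is even. Testing with $f_\ep(\phi)g(\psi)$ gives
\begin{equation}\label{test}
\E_\ep[(\cos^2\phi\,f')'\,g]=-\E_\ep[s^2f_\ep\,g''],\qquad g\in\mathcal C^2(\T).
\end{equation}

Let $\nu$ be a limit point of $\ep^{-1}s^2\mu_\ep$ on $[-\pi/2,\pi/2]\times\T$. Its $\psi$-marginal is uniform. For $n\ge1$, let $u_n(\phi)=U_n(\sin\phi)$, where $U_n$ is the Chebyshev polynomial of the second kind. Then $(\cos^2\phi\,u_n')'=-n(n+2)\cos^2\phi\,u_n$.

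Suppose that $n$ is even, or that $\nu(|\phi|=\pi/2)=0$. For $g\in\mathcal C_c^\infty(0,\pi)$, \eqref{approx} and~\eqref{test} yield
$$\int u_ng''\,d\nu=n(n+2)\int u_n\frac{g}{\sin^2\psi}\,d\nu .$$
The $\psi$-marginal of $u_n\nu$ thus has a bounded density $\varrho$ with $\varrho''=n(n+2)\varrho/\sin^2\psi$ on $(0,\pi)$. The function $|\varrho|$ is convex. Its limits at $0$ and $\pi$ vanish, since otherwise the equation would make $\varrho$ unbounded. Hence $\varrho=0$.

The $u_n$, $n\geq 0$, are orthogonal for the weight $\cos^2\phi$ and span a dense set of continuous functions. So the even values of $n$ show that $|\phi|$ has density proportional to $\cos^2\phi$ under $\nu$. In particular $\nu(|\phi|=\pi/2)=0$, and the argument applies to odd $n$ as well. We conclude that, for every odd smooth $f$ and every continuous $g$,
\begin{equation}\label{decor}
\E_\ep[s^2f(\phi)g(\psi)]=o(\ep),\qquad\E_\ep[s^2f_\ep(\phi)g(\psi)]=o(\ep).
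\end{equation}
This contains (ii).

{\it Proof of (iii).} We first solve $g''-8g/\sin^2\psi=\Theta$ on $\T$. The point $0$ is a regular singular point, with non-integer exponents $(1\pm\sqrt{33})/2$. Let $\beta>3$ be the larger one. Near $0$, there is an analytic solution $-\frac16\Theta(0)\psi^2+O(\psi^3)$. On each side of $0$, there is a homogeneous solution equal to $|\psi|^\beta$ times an analytic function.

On $(0,\pi)$, the homogeneous solution that vanishes at $0$ is positive and convex, so it is independent of the one that vanishes at $\pi$. We can therefore add multiples of them to match the two analytic solutions coming from $0$ and $\pi$. This gives $g=k\sin^2\psi\in\mathcal C^2(\T)$ such that
$$g''=\Theta+8k,\qquad k\in\mathcal C(\T),\qquad k(0)=-\Theta(0)/6.$$
Since $\beta-1>2$, we also have $j:=k\sin2\psi\in\mathcal C^2(\T)$.

Let $u=u_2=4\sin^2\phi-1$. Then $(mu')'=-8u\cos^2\phi+\ep^2(\sin^2\phi\,u')'$. We test with $u(\phi)g(\psi)$. Since $g(0)=0$ and $\psi\to0$ in probability, we get
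\begin{align*}
\E_\ep[s^2u\Theta]&=-8\E_\ep[uk(s^2-\cos^2\phi\sin^2\psi)]+o(\ep^2)\\
&=4\ep\,\E_\ep[u\sin2\phi\;j(\psi)]-8\ep^2\,\E_\ep[u\sin^2\phi\;k\cos^2\psi]+o(\ep^2).
\end{align*}
We have $u\sin2\phi=(\cos^2\phi\,f')'$ for the odd function $f=-2\phi+\frac12\sin2\phi$. By~\eqref{test} and~\eqref{decor}, the first expectation in the last line is $o(\ep)$. The second one converges to $k(0)$, because $\phi$ is uniform and $u\sin^2\phi$ has mean $1$. Thus
$$\E_\ep[s^2u\Theta]=\tfrac43\Theta(0)\ep^2+o(\ep^2).$$
Since $\cos^2\phi=(3-u)/4$, (iii) follows from (i).
\end{proof}

\subsection{An integrability result near the initial value}

\begin{lemma}\label{lem_clock}
Let all $a_n>0$, let $V$ solve~\eqref{SDE_V} from $V^0$, and let $\beta>0$. Almost surely,
$$\int_0^t(u+|h_u|^2)^\beta|h_u|^{-2}du<\infty\quad\text{for all small enough }t.$$
\end{lemma}
\begin{proof}
The process $V$ is a Brownian motion on a product of rescaled spheres. Near $V^0$, the set $\{h=0\}$ is a submanifold of codimension two. The Riemannian distance $\varrho$ to it is comparable to $|h|$, and it satisfies locally $d\varrho^2=(2+O(\varrho))dt+2\varrho\,dZ$ for a real Brownian motion $Z$. By Girsanov's theorem, we may replace $|h|$ by $|B|$, where $B$ is a planar Brownian motion starting from $0$.

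We have $|B_u|^2\le\sqrt u$ for small $u$. It is then enough to show that
$$\sum_j2^{-j\beta/2}A_j<\infty,\qquad A_j=\int_{2^{-j-1}}^{2^{-j}}|B_u|^{-2}du.$$
By scaling, the $A_j$ have the same law. The variable $A_0$ is the bracket on $[1/2,1]$ of the local martingale $\log|B|$. By optional stopping, $\Px(\sup_{[1/2,1]}|\log|B||>z)\le C/z$. The Burkholder--Davis--Gundy inequality then gives $\E[A_0^{1/4}]<\infty$. Hence $\sum_j(2^{-j\beta/2}A_j)^{1/4}<\infty$ almost surely, which proves the claim.
\end{proof}

\end{document}
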